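\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbs}{\mathbb S}
\newcommand{\bbp}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title[The homogeneous Kolmogorov-Vicsek model]{Complete Cauchy theory and optimal relaxation for the spatially homogeneous Kolmogorov-Vicsek model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the spatially homogeneous Kolmogorov-Vicsek model for every initial probability measure, in every dimension and at every noise level. The solution is unique if and only if the initial flux is nonzero. When the flux is zero we classify all solutions and show that every Fisher-von Mises distribution can be reached. We find the optimal rate of convergence to equilibrium, with a prefactor independent of the data, and we prove Wasserstein stability uniformly in time. We also show that the best logarithmic Sobolev constant of a Fisher-von Mises distribution on $\bbs^{d-1}$ is $d-1$, whatever its concentration.
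\end{abstract}
\maketitle

\section{Introduction}
This paper concerns a population of self-driven particles whose distribution of directions $\rho(t,\omega)$, $\omega\in\bbs^{d-1}$, $d\ge2$, evolves according to
\begin{equation}\label{main}
\begin{aligned}
&\partial_t\rho=\Delta\rho-\kappa\,\nabla\cdot\big(\rho\,\bbp_{\omega^\perp}\Omega_\rho\big),\\
&\Omega_\rho=\frac{J_\rho}{|J_\rho|},\qquad J_\rho=\int_{\bbs^{d-1}}\omega\,d\rho .
\end{aligned}
\end{equation}
The differential operators are those of the sphere, $\bbp_{\omega^\perp}=\mathrm{Id}-\omega\otimes\omega$, and $\kappa>0$ is the ratio of alignment to noise. The force is discontinuous where the flux $J_\rho$ vanishes. The equilibria with nonzero flux are the Fisher-von Mises distributions
\[
M_\Omega(\omega)=Z^{-1}e^{\kappa\,\omega\cdot\Omega},\qquad \Omega\in\bbs^{d-1},
\]
where $Z$ is a normalizing constant.

Equation \eqref{main} is the homogeneous case of the kinetic description of the Vicsek model \cite{Vicsek} introduced by Degond and Motsch \cite{DM}. Much is known when the force is made Lipschitz at $J=0$. The mean-field limit was proved by Bolley, Ca\~nizo and Carrillo \cite{BCC}. Well-posedness for measures, phase transitions and convergence rates were obtained by Frouvelle and Liu \cite{FL} and by Degond, Frouvelle and Liu \cite{DFL1,DFL2}. For recent progress in the inhomogeneous setting see \cite{BF}.

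For the singular force, Gamba and Kang \cite{GK} constructed solutions under the a priori assumption that the flux does not vanish. Figalli, Kang and Morales \cite{FKM} proved that \eqref{main}, with $\kappa=1$ and $d\ge3$, is globally well posed for data with finite entropy and $J_{\rho_0}\neq0$. Their theorems also give convergence to some $M_{\Omega_\infty}$ at rate $2(d-2)/e^2$, with a constant depending on $\rho_0$, and Wasserstein stability for nearby data and short times. Kang and Morales \cite{KM} treated $d=2$, again with a non-optimal rate. Briant, Diez and Merino-Aceituno \cite{BDM} developed a local theory for the inhomogeneous equation with $L^2$ data, which is global in the homogeneous case. All these works assume that the initial flux is nonzero.\\

Our first aim is to remove every assumption on $\rho_0$. Passing to measure data is not difficult; the issue is the case $J_{\rho_0}=0$. We show that a solution then follows the heat equation for an arbitrary time, after which a flux appears along an eigenvector of the matrix of second moments. We parametrize all such solutions, and we prove that every $M_\Omega$ is the limit of one of them.

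Our second aim is to make the large time theory sharp. The optimal rate is an eigenvalue $\Lambda$ of a one-dimensional problem, and for $\kappa=1$ it satisfies $d-1<\Lambda\le d-1+\frac2{d+1}$. As in \cite{FKM}, we start from the dissipation of the free energy and a logarithmic Sobolev inequality for $M_\Omega$. We determine the best constant in that inequality. For the uniform measure it is due to Mueller and Weissler \cite{MW}, and a bound uniform in $\kappa$ was obtained by Zhang, Qian and Ma \cite{ZQM}. To our knowledge the sharp value for $\kappa>0$ is new. The extremal is the reflected measure $M_{-\Omega}$, as on the two-point space \cite{DSC}. To reach the rate $\Lambda$ we then expand around the moving equilibrium, an idea of \cite{FL,DFL2}, and we solve the resulting constrained spectral problem.\\

Section 2 collects the linear theory and states the results. Section 3 constructs and classifies the solutions. Section 4 contains the logarithmic Sobolev inequality and the convergence to equilibrium. Section 5 deals with stability and with the extent of non-uniqueness. The spectral problem is solved in the Appendix.

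\section{Preliminaries and Main results}
\subsection{Probability measures and calculus on the sphere}
We set $n:=d-1$ and let $d\omega$ be the uniform probability measure on $\bbs^n$. Absolutely continuous measures are identified with their densities. Unless stated otherwise, $C,c>0$ depend only on $d$ and $\kappa$, and $C_k$ also on $k$. We write $\mathcal P(\bbs^n)$ for the set of probability measures and $W_2$ for the quadratic Wasserstein distance of the geodesic metric. For $v\in\bbr^d$ and the round metric $\mathsf g$,
\begin{equation}\label{formulas}
\nabla(\omega\cdot v)=\bbp_{\omega^\perp}v,\qquad D^2(\omega\cdot v)=-(\omega\cdot v)\,\mathsf g,\qquad \Delta(\omega\cdot v)=-n\,\omega\cdot v .
\end{equation}
Besides the flux we use the symmetric matrix
\[
A_\rho:=\int(\mathrm{Id}-\omega\otimes\omega)\,d\rho,\qquad 0\le A_\rho\le \mathrm{Id}.
\]
Clearly $|J_\rho-J_{\bar\rho}|\le W_2(\rho,\bar\rho)$ and $|A_\rho-A_{\bar\rho}|\le 2W_2(\rho,\bar\rho)$. The relative entropy and Fisher information are
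\[
H(\rho\,|\,M_\Omega)=\int\rho\log\frac{\rho}{M_\Omega}\,d\omega,\qquad
I(\rho\,|\,M_\Omega)=\int\Big|\nabla\log\frac{\rho}{M_\Omega}\Big|^2\rho\,d\omega .
\]
The free energy is
\[
\mathcal E(\rho):=\int\rho\log\rho\,d\omega-\kappa|J_\rho|+\log Z\in[0,\infty],
\]
and it equals $H(\rho\,|\,M_{\Omega_\rho})$ when $J_\rho\ne0$. Finally, we put $x:=\omega\cdot e_1$ and $M:=M_{e_1}$.

\subsection{The linear equation}
Let $v:[0,\infty)\to\bbr^d$ be measurable with $|v|\le1$. A weakly continuous curve in $\mathcal P(\bbs^n)$ solves
\begin{equation}\label{lin}
\partial_t\rho=\Delta\rho-\kappa\nabla\cdot(\rho\,\bbp_{\omega^\perp}v(t))
\end{equation}
if, for all smooth $\varphi$ and all $t\geq0$,
\[
\int\varphi\,d\rho(t)-\int\varphi\,d\rho(0)=\int_0^t\!\!\int\big(\Delta\varphi+\kappa\,v(s)\cdot\nabla\varphi\big)\,d\rho(s)\,ds .
\]

\begin{lemma}\label{lem-lin}
For each $\rho_0\in\mathcal P(\bbs^n)$, equation \eqref{lin} has a unique solution. It is positive and smooth in $\omega$ for $t>0$, it satisfies $\|\rho(t)\|_{C^k}\le C_k$ for $t\ge1$, and
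\begin{equation}\label{ent0}
\int\rho(t)\log\rho(t)\,d\omega\le\int\rho_0\log\rho_0\,d\omega+n\kappa t .
\end{equation}
If $\bar\rho$ is the solution associated with $(\bar\rho_0,\bar v)$ and $W(t):=W_2(\rho(t),\bar\rho(t))$, then
\begin{align}
W(t)&\le e^{\kappa t}W(0)+\kappa\int_0^te^{\kappa(t-s)}|v-\bar v|\,ds\qquad (t\ge0),\label{linW}\\
\|\rho(t)-\bar\rho(t)\|_{C^k}&\le C_k\Big(W(t-1)+\sup_{[t-1,t]}|v-\bar v|\Big)\qquad (t\ge1).\label{smooth}
\end{align}
\end{lemma}
\begin{proof}
Since $\Delta$ is the sum of the squares of the infinitesimal rotations, a solution is given by the law of the Stratonovich diffusion
\[
dX=\kappa\,\bbp_{X^\perp}v\,dt+\sqrt2\sum_{i<j}(X_ie_j-X_je_i)\circ dB^{ij}.
\]
If $X$ and $\bar X$ are driven by the same noise, the noise acts on both through the same rotation. Only the drift changes their distance, so \eqref{formulas} gives $\frac d{dt}\mathrm{dist}(X,\bar X)\le\kappa\,\mathrm{dist}(X,\bar X)+\kappa|v-\bar v|$. An optimal initial coupling yields \eqref{linW}.

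Next, solutions of $\partial_tw=\Delta w-\kappa\nabla\cdot(w\,\bbp_{\omega^\perp}v)+\nabla\cdot F$ obey the usual energy inequalities
\[
\frac d{dt}\|w\|_{H^s}^2+\|w\|_{H^{s+1}}^2\le C_s\big(\|w\|_{H^s}^2+\|F\|_{H^s}^2\big),\qquad s\in\bbr .
\]
For $s<-n/2-1$, probability measures are bounded in $H^s$ and $\|\rho-\bar\rho\|_{H^s}\le C_sW_2(\rho,\bar\rho)$. This gives uniqueness. Iterating in $s$, first with $w=\rho$ and $F=0$, then with $w=\rho-\bar\rho$ and $F=-\kappa\bar\rho\,\bbp_{\omega^\perp}(v-\bar v)$, gives the regularity and \eqref{smooth}. Positivity follows from the strong maximum principle.

For smooth positive data, $\frac d{dt}\int\rho\log\rho\le n\kappa\,v\cdot J_\rho\le n\kappa$. We apply this to $e^{\eps\Delta}\rho_0$, whose entropy is at most that of $\rho_0$. Then \eqref{ent0} follows from \eqref{linW} and lower semicontinuity.
\end{proof}

\subsection{Main results}
A \emph{solution} of \eqref{main} is a solution of \eqref{lin} with $v=\Omega(t)$, where $|\Omega(t)|\le1$, and $\Omega(t)=\Omega_{\rho(t)}$ whenever $J_{\rho(t)}\neq0$. Thus every convention at the singularity is allowed. We call a solution \emph{ordered} if $J_{\rho(t)}\ne0$ for all $t>0$. In all statements $d\ge2$ and $\kappa>0$ are arbitrary.

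\begin{theorem}[Existence and Uniqueness]\label{thm-exist}
Let $\rho_0,\mu\in\mathcal P(\bbs^{d-1})$.
\begin{enumerate}
\item If $J_{\rho_0}\neq0$, exactly one solution starts from $\rho_0$, and it is ordered.
\item If $J_{\rho_0}=0$, the solutions starting from $\rho_0$ are exactly the curves that equal $e^{t\Delta}\rho_0$ up to some time $T\in[0,\infty]$ and, if $T<\infty$, continue as an ordered solution starting from $e^{T\Delta}\rho_0$.
\item Let $J_\mu=0$. Along any ordered solution starting from $\mu$, $\Omega(t)$ converges to an eigenvector of $A_\mu$ as $t\downarrow0$. Every unit eigenvector $e$ occurs. The solutions with $\Omega(0+)=e$ form a $k$-parameter family, described in Proposition \ref{prop-class}, where $k$ counts with multiplicity the eigenvalues of $A_\mu$ larger than that of $e$. If $k=0$, there is exactly one.
\item Let $J_\mu=0$. For every $\Omega_*\in\bbs^{d-1}$, some ordered solution starting from $\mu$ converges to $M_{\Omega_*}$.
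\end{enumerate}
Moreover, every ordered solution satisfies
\begin{equation}\label{Jlow}
|J_{\rho(t)}|\ge e^{-(d-1)t}|J_{\rho(0)}|+c\min\{t,1\}^2 .
\end{equation}
\end{theorem}

\begin{theorem}[Sharp logarithmic Sobolev inequality]\label{thm-lsi}
For every $\Omega\in\bbs^{d-1}$ and every probability density $\rho$ with $\sqrt\rho\in H^1$,
\[
I(\rho\,|\,M_\Omega)\ge2(d-1)\,H(\rho\,|\,M_\Omega).
\]
Equality holds if and only if $\rho=M_\Omega$ or $\rho=M_{-\Omega}$.
\end{theorem}

Let $\Lambda=\Lambda(d,\kappa)$ be the smallest positive eigenvalue of
\begin{equation}\label{SL}
-(1-x^2)(\phi''+\kappa\phi')+(d-1)\,x\,\phi'=\Lambda\phi,\qquad \phi\in C^\infty([-1,1]).
\end{equation}
We show in the Appendix that
\begin{equation}\label{Lbounds}
d-1<\Lambda\le d-1+\frac{2\kappa^2}{d+1}.
\end{equation}

\begin{theorem}[Convergence to steady state]\label{thm-conv}
Every ordered solution satisfies
\begin{equation}\label{entdecay}
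\mathcal E(\rho(t))\le e^{-2(d-1)t}\,\mathcal E(\rho(0))\qquad\forall\,t\ge0 .
\end{equation}
Moreover, there is $\Omega_\infty\in\bbs^{d-1}$ such that, for every $k\ge0$,
\begin{equation}\label{sharp}
|\Omega(t)-\Omega_\infty|+\|\rho(t)-M_{\Omega_\infty}\|_{C^k}\le C_k\,e^{-\Lambda t}\qquad\forall\,t\ge1,
\end{equation}
where $C_k$ does not depend on the solution. The rate $\Lambda$ is optimal for each $d$ and $\kappa$, even in $L^1$. The rate in \eqref{entdecay} is the best one that is independent of $\kappa$.
\end{theorem}

\begin{remark}
By Theorem \ref{thm-exist}, this describes the asymptotics of all solutions. If $0<T<\infty$ one shifts time by $T$, and if $T=\infty$ the solution tends to the uniform measure.
\end{remark}

\begin{theorem}[Stability in Wasserstein distance]\label{thm-stable}
Let $\rho,\bar\rho$ be solutions starting from $\rho_0,\bar\rho_0$, with $m:=|J_{\rho_0}|>0$. Then
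\[
\sup_{t\ge0}W_2(\rho(t),\bar\rho(t))\le e^{C/\sqrt m}\,W_2(\rho_0,\bar\rho_0).
\]
The dependence on $m$ is optimal: for every small $m$ there are $\rho_0\neq\bar\rho_0$ with $|J_{\rho_0}|=m$ for which the left-hand side is at least $e^{c/\sqrt m}\,W_2(\rho_0,\bar\rho_0)$.
\end{theorem}

\section{Existence}
Along a curve $\rho(t)$ we write $J(t)$, $A(t)$ and $r(t)=|J(t)|$.

\subsection{Evolution of the moments}
\begin{lemma}\label{lem-mom}
Every solution of \eqref{lin} satisfies
\begin{equation}\label{Jdot}
\dot J=-nJ+\kappa Av,\qquad |A(t)-A(0)|\le Ct,\qquad A(t)\ge c\min\{t,1\}\,\mathrm{Id}.
\end{equation}
\end{lemma}
\begin{proof}
The first two assertions follow by testing with $\omega$ and $\omega\otimes\omega$. Let $e$ be a unit vector and $a(t)=e\cdot A(t)e=\int|\bbp_{\omega^\perp}e|^2d\rho$. Since $\Delta(\omega\cdot e)^2=2-2d(\omega\cdot e)^2$,
\[
\dot a=2n-2da-2\kappa\int(\omega\cdot e)\,v\cdot\bbp_{\omega^\perp}e\,d\rho\ge2n-2da-2\kappa\sqrt a\ge n-\Big(2d+\frac{\kappa^2}n\Big)a .
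\]
Integration gives the last assertion.
\end{proof}

For a solution of \eqref{main} we always have $J=r\Omega$. Hence $\frac d{dt}r^2\ge-2nr^2$, so $e^{nt}r$ is nondecreasing, as observed in \cite{FKM}. Wherever $r>0$,
\begin{equation}\label{polar}
\dot r=-nr+\kappa\,\Omega\cdot A\Omega,\qquad r\,\dot\Omega=\kappa\,\bbp_{\Omega^\perp}A\Omega .
\end{equation}
The first equation and Lemma \ref{lem-mom} prove \eqref{Jlow}.

\subsection{Proof of (1) and (2) in Theorem \ref{thm-exist}}
Let $m=|J_{\rho_0}|>0$, and let $\rho^v$ solve \eqref{lin}. By \eqref{Jdot}, $|J_{\rho^v}|\ge m/2$ on $[0,t_1]$ if $t_1\le cm$. We use the elementary inequality
\begin{equation}\label{Omdiff}
|\Omega-\bar\Omega|\le2|J-\bar J|/|J|,
\end{equation}
valid when $0\ne J=|J|\Omega$, $\bar J=|\bar J|\bar\Omega$ and $|\bar\Omega|\le1$. Together with \eqref{linW}, it shows that $v\mapsto\Omega_{\rho^v}$ is a contraction of the unit ball of $C([0,t_1];\bbr^d)$ for $t_1=cm$, after decreasing $c$. This gives a local solution, which extends to all times because $r(t)\ge me^{-nt}$. If $\bar\rho$ is any other solution, then \eqref{linW}, \eqref{Omdiff} and Gronwall's lemma give
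\begin{equation}\label{gronwall}
W_2(\rho(t),\bar\rho(t))\le W_2(\rho_0,\bar\rho_0)\exp\Big(\kappa t+2\kappa\int_0^t\frac{ds}{r(s)}\Big).
\end{equation}
This proves (1).

Now let $J_{\rho_0}=0$. Since $e^{nt}r$ is nondecreasing, there is $T\in[0,\infty]$ such that $J=0$ up to time $T$ and $J\neq0$ afterwards. On $(0,T)$ we have $A\Omega=0$ a.e.\ by \eqref{Jdot}, and $A$ is invertible. Thus $\Omega=0$ a.e., and $\rho(t)=e^{t\Delta}\rho_0$ up to time $T$. Conversely, the heat flow preserves the condition $J=0$, so every curve described in (2) is a solution. \qed

\subsection{Ordered solutions starting from zero flux}
Fix $\mu$ with $J_\mu=0$. In this subsection constants may also depend on $\mu$. Note that if $e\cdot A_\mu e=0$ for a unit vector $e$, then $\mu=\frac12(\delta_e+\delta_{-e})$ and $A_\mu=\bbp_{e^\perp}$.

\begin{lemma}\label{lem-dir}
Along an ordered solution starting from $\mu$, $\Omega(t)$ converges as $t\downarrow0$ to an eigenvector of $A_\mu$.
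\end{lemma}
\begin{proof}
On $(0,1]$ we have $ct^2\le r\le\kappa t$. Hence the time $\tau(t)=-\int_t^1\kappa/r$ tends to $-\infty$ as $t\downarrow0$, while $\int_{-\infty}^0t^2\,d\tau<\infty$. Put $G=\bbp_{\Omega^\perp}A_\mu\Omega$. By \eqref{Jdot} and \eqref{polar},
\[
\frac{d\Omega}{d\tau}=G+O(t),\qquad \frac d{d\tau}(\Omega\cdot A_\mu\Omega)\ge|G|^2-Ct^2 .
\]
So $|G|^2$ is integrable and Lipschitz in $\tau$, and therefore tends to $0$. The zeros of $G$ are the unit eigenvectors. By continuity, $\Omega(t)$ approaches a single eigenspace $E$, with eigenvalue $a$.

If $a=0$, then $E$ is a line and $\Omega(t)$ converges. If $a>0$, then $r/t\to\kappa a$, and the projection $Y$ of $J$ onto $E$ satisfies $|Y|\ge ct$ for small $t$. Moreover $\dot Y=(-n+\kappa a/r)Y+O(t)$. So $Y/|Y|$ has bounded derivative near $t=0$, and it converges. Then $\Omega(t)$ has the same limit.
\end{proof}

Fix a unit eigenvector $e$ with eigenvalue $a$; constants may depend on it as well. Split $e^\perp=E^+\oplus E^-$ orthogonally, where $E^+$ is the sum of the eigenspaces with eigenvalue larger than $a$, and write $z=z^++z^-$ accordingly. Choose $\theta>0$ with $A_\mu-a\ge\theta$ on $E^+$, and set
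\[
\gamma:=\min\Big\{\frac12,\frac\theta{3a}\Big\}\quad\text{if }a>0,\qquad \gamma:=\frac23\quad\text{if }a=0 .
\]
If $a=0$, then $E^-=\{0\}$. When $\Omega\cdot e>0$ we write $\Omega=(e+z)/|e+z|$ with $z\in e^\perp$. In this chart, the second equation in \eqref{polar} is equivalent to
\begin{equation}\label{chart}
\dot z=\frac\kappa r\Big[\bbp_{e^\perp}A(e+z)-\big(e\cdot A(e+z)\big)z\Big]=\frac\kappa r\big[(A_\mu-a)z+f\big],
\end{equation}
where $f:=\bbp_{e^\perp}B(e+z)-(e\cdot B(e+z))z$ and $B:=A-A_\mu$.

\begin{proposition}\label{prop-class}
There is $t_0>0$ with the following property. For every $t_1\in(0,t_0]$ and every $\xi\in E^+$ with $|\xi|\le\frac12t_1^\gamma$, there is exactly one ordered solution starting from $\mu$ such that
\begin{equation}\label{class}
|z(t)|\le t^\gamma\quad\text{on }(0,t_1],\qquad z^+(t_1)=\xi .
\end{equation}
Conversely, every ordered solution starting from $\mu$ with $\Omega(0+)=e$ is of this form for all sufficiently small $t_1$.
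\end{proposition}
\begin{proof}
We adapt the Lyapunov-Perron construction of unstable manifolds.

\emph{Step 1: a linear problem.} Suppose that $r,f$ are continuous functions on $(0,t_1]$ with
\begin{equation}\label{rf}
|f|\le Ct,\qquad ct^2\le r\le\frac{\kappa\theta t}{2\gamma},\qquad\text{and}\qquad r\ge ct\ \text{ if }a>0 .
\end{equation}
The problem
\begin{equation}\label{y}
\dot y=\frac\kappa r\big[(A_\mu-a)y+f\big],\qquad y^+(t_1)=\xi,\qquad y^-(0+)=0
\end{equation}
has a unique solution. Indeed, $y^+$ is obtained by integrating backward. On $E^-$ we have $A_\mu-a\le0$, so Duhamel's formula from $t=0$ applies and gives
\begin{equation}\label{yminus}
|y^-(t)|\le\int_0^t\frac{\kappa|f|}r\,ds\le Ct .
\end{equation}
Moreover $\frac d{dt}|y^+|\ge\frac\kappa r(\theta|y^+|-|f|)$. Let $\beta\in[\gamma,\frac54\gamma]$ and $K\ge\frac12$, and note that $\beta\le\frac56$. If $t_1$ is small, then wherever $|y^+|\ge Kt^\beta$ we have $|f|\le\frac\theta4|y^+|$, and hence $\frac d{dt}|y^+|\ge\frac{3\gamma}{2t}|y^+|$. So $t^{-\beta}|y^+|$ is increasing there. Consequently
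\begin{equation}\label{barrier}
|\xi|\le Kt_1^\beta\quad\Longrightarrow\quad|y^+(t)|\le Kt^\beta\ \text{ on }(0,t_1].
\end{equation}

\emph{Step 2: a contraction.} Let $\mathcal Z$ be the set of $z\in C([0,t_1];e^\perp)$ with $|z(t)|\le t^\gamma$, endowed with the supremum norm. Given $z\in\mathcal Z$, solve \eqref{lin} from $\mu$ with $v=(e+z)/|e+z|$. This determines $A$, $B$ and $f$. Define $r$ by
\[
\dot r=-nr+\kappa\,v\cdot Av,\qquad r(0)=0 .
\]
Then $r/(\kappa t)\to a$ as $t\downarrow0$, uniformly in $z$. By Lemma \ref{lem-mom} and the choice of $\gamma$, \eqref{rf} holds for small $t_1$. Let $\Gamma z$ be the solution of \eqref{y}. By \eqref{yminus} and \eqref{barrier}, $\Gamma$ maps $\mathcal Z$ into itself.

Take $z,\bar z\in\mathcal Z$ and put $\eta=\|z-\bar z\|_\infty$. By \eqref{linW}, $|B-\bar B|\le Ct\eta$. Since
\[
v\cdot A_\mu v=a+\frac{z\cdot(A_\mu-a)z}{1+|z|^2},
\]
we deduce that $|f-\bar f|\le Ct\eta$ and $|r-\bar r|\le Ct^{1+\gamma}\eta$. The difference $w=\Gamma z-\Gamma\bar z$ solves
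\[
\dot w=\frac\kappa r\big[(A_\mu-a)w+\zeta\big],\qquad
\zeta:=f-\bar f+\Big(1-\frac r{\bar r}\Big)\big((A_\mu-a)\Gamma\bar z+\bar f\big),
\]
with $w^+(t_1)=0$ and $w^-(0+)=0$. We have $|\zeta|\le C\eta\,(t+t^{1+2\gamma}/\bar r)$. This is at most $C\eta t^{2\gamma}$ if $a>0$, and at most $C\eta t^{1/3}$ if $a=0$.

The inequality $\frac d{dt}|w^+|\ge\frac\kappa r(\theta|w^+|-|\zeta|)$ gives $|w^+|\le\theta^{-1}\sup|\zeta|$. If $a>0$, we also have $|w^-|\le\int_0^t\kappa|\zeta|/r\le C\eta t^{2\gamma}$. Hence $\Gamma$ is a contraction for small $t_1$.

\emph{Step 3: fixed points are the solutions.} A solution satisfying \eqref{class} is a fixed point, by \eqref{polar} and \eqref{chart}. Conversely, at a fixed point the pair $(r,v)$ satisfies \eqref{polar}, so $\frac d{dt}(rv)=-nrv+\kappa Av$. By \eqref{Jdot}, $J$ solves the same equation, and both vanish at $t=0$. Thus $J=rv$, and we have a solution of \eqref{main} with $J\ne0$ on $(0,t_1]$. It extends uniquely to all times by part (1) of Theorem \ref{thm-exist}.

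Finally, consider any ordered solution with $\Omega(0+)=e$. Then $z\to0$ and $r/(\kappa t)\to a$, so \eqref{rf} holds on some interval $(0,t_2]$. There $z$ solves \eqref{y} with $t_2$ in place of $t_1$. By \eqref{yminus}, and by \eqref{barrier} with $\beta=\frac54\gamma$ and $K$ large, $z(t)=o(t^\gamma)$. This proves the last assertion.
\end{proof}

Lemma \ref{lem-dir} and Proposition \ref{prop-class} prove part (3) of Theorem \ref{thm-exist}. Part (4) is proved in Section 5.

\section{Convergence towards equilibrium}
\subsection{Proof of Theorem \ref{thm-lsi}}
We may take $\Omega=e_1$. Put $V=\kappa^2(1-x^2)$ and $f=\sqrt\rho$. Since $\int\nabla\rho\cdot\nabla x=n\int x\rho$, the terms linear in $x$ cancel, and
\begin{equation}\label{deficit}
\begin{aligned}
&I(\rho\,|\,M)-2nH(\rho\,|\,M)=\mathcal D(f)-2n\log Z,\\
&\mathcal D(f):=\int\big(4|\nabla f|^2+Vf^2-2nf^2\log f^2\big)\,d\omega .
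\end{aligned}
\end{equation}
On a compact manifold, a functional of this form attains its infimum $D_*$ over $\{f\in H^1:\int f^2=1\}$, and every nonnegative minimizer is smooth and positive \cite{Rothaus}. Since $V$ is even in $x$, $\mathcal D$ takes the same value $2n\log Z$ at $\sqrt{M_{e_1}}$ and at $\sqrt{M_{-e_1}}$. It therefore suffices to show that every positive minimizer is one of these two functions.

Let $f$ be a positive minimizer, $\rho=f^2$ and $J=J_\rho$. The Euler-Lagrange equation is
\begin{equation}\label{EL}
-4\Delta f+(V-D_*)f=\mathcal N(f),\qquad \mathcal N(s):=4n\,s\log s .
\end{equation}
By \eqref{EL}, if $\int\psi^2\rho=1$ then
\[
0\le\mathcal D(f\psi)-\mathcal D(f)=\int\big(4|\nabla\psi|^2-2n\psi^2\log\psi^2\big)\rho\,d\omega .
\]
Taking $\psi$ proportional to $1+\eps g$ and letting $\eps\to0$, we see that the operator $L_\rho:=\Delta+\nabla\log\rho\cdot\nabla$ has spectral gap at least $n$. In other words, for smooth $g$,
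\begin{equation}\label{gap}
\int|\nabla g|^2\rho\ge n\,\mathrm{Var}_\rho(g),\qquad\int(L_\rho g)^2\rho\ge n\int|\nabla g|^2\rho .
\end{equation}

\emph{Step 1: reflections.} Let $\eta$ be a unit vector with $\eta=e_1$ or $\eta\perp e_1$. The reflection $\sigma_\eta$ across $\eta^\perp$ preserves $V$. We use polarization \cite{BT}: let $\tilde f$ equal $\max\{f,f\circ\sigma_\eta\}$ on $\{\omega\cdot\eta>0\}$ and $\min\{f,f\circ\sigma_\eta\}$ elsewhere. Then $\mathcal D(\tilde f)=\mathcal D(f)$, so $\tilde f$ is also a minimizer and solves \eqref{EL}.

On $\{\omega\cdot\eta>0\}$, the function $\tilde f-\tilde f\circ\sigma_\eta=|f-f\circ\sigma_\eta|$ thus solves a linear elliptic equation with bounded coefficients. By the strong maximum principle it is positive or identically zero. Hence, on this open hemisphere,
\begin{equation}\label{sign}
\operatorname{sign}(f-f\circ\sigma_\eta)\equiv\operatorname{sign}(J\cdot\eta).
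\end{equation}

\emph{Step 2: $J\cdot e_1\neq0$.} Comparing $f$ with its rotations shows that $e_1$ maximizes $e\mapsto\int(\omega\cdot e)^2\rho$ among unit vectors. Therefore
\begin{equation}\label{rot}
\int x^2\rho\ge\frac1d,\qquad\int x\,(\omega\cdot\eta)\,\rho=0\quad\text{for all }\eta\perp e_1 .
\end{equation}
Suppose that $J\cdot e_1=0$. Then the first inequality in \eqref{gap} with $g=x$ reads $\int x^2\rho\le1/d$, so it is an equality. Hence $L_\rho x=-nx$, that is, $\nabla\rho\cdot\nabla x=0$. So $\rho$ is constant on meridians, and thus constant. This contradicts \eqref{EL}. After a reflection, we assume from now on that $J\cdot e_1>0$.

\emph{Step 3: $f$ depends only on $x$.} Suppose that $J\cdot\eta>0$ for some unit vector $\eta\perp e_1$. Put $y=\omega\cdot\eta$, $U=\{x>0,\,y>0\}$ and
\[
f_1=f,\qquad f_2=f\circ\sigma_{e_1},\qquad f_3=f\circ\sigma_\eta,\qquad f_4=f\circ\sigma_{e_1}\circ\sigma_\eta .
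\]
All four functions solve \eqref{EL}. By \eqref{sign}, $f_1>f_2>f_4$ and $f_1>f_3>f_4$ in $U$. The functions $u_1=f_1-f_2$ and $u_2=f_3-f_4$ are positive in $U$ and coincide on $\partial U$.

Let $c_{ij}=(\mathcal N(f_i)-\mathcal N(f_j))/(f_i-f_j)$. Since $\mathcal N$ is strictly convex, $c_{12}>c_{34}$ in $U$. The operator $\mathcal H=-4\Delta+V-D_*-c_{34}$ satisfies
\[
\mathcal Hu_2=0,\qquad\mathcal H(u_2-u_1)=-(c_{12}-c_{34})u_1<0\qquad\text{in }U .
\]
Because $u_2>0$, the first identity shows that the quadratic form of $\mathcal H$ is nonnegative on $H^1_0(U)$. Testing the second with $(u_2-u_1)_+\in H^1_0(U)$ then gives $u_1\ge u_2$. Consequently
\[
f_1^2-f_2^2=u_1(f_1+f_2)>u_2(f_3+f_4)=f_3^2-f_4^2\qquad\text{in }U,
\]
and so
\[
\int xy\,\rho\,d\omega=\int_Uxy\,(f_1^2-f_2^2-f_3^2+f_4^2)\,d\omega>0 .
\]
This contradicts \eqref{rot}. Hence $J$ is parallel to $e_1$, and by \eqref{sign} $f$ is invariant under every $\sigma_\eta$ with $\eta\perp e_1$.

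\emph{Step 4: the one-dimensional equation.} We now have $\rho=e^{h(x)}$ with $h\in C^\infty([-1,1])$. Put $q=1-x^2$ and $p=h'$. Equation \eqref{EL} becomes
\[
2(qp'-nxp)+qp^2+2nh=\kappa^2q-D_* .
\]
Differentiating, we find
\begin{equation}\label{ode}
q(p''+pp')-(n+2)xp'=-xF,\qquad F:=\kappa^2-p^2 .
\end{equation}
We must show that $F\equiv0$. With $R:=F-2p'$, equation \eqref{ode} gives the two identities
\begin{equation}\label{two}
\big(q^{n/2+1}e^hp'\big)'=-xF\,q^{n/2}e^h,\qquad\big(q^{n/2+1}R\big)'=-n\,xF\,q^{n/2}.
\end{equation}
Integrating them over $[x,1]$, for $0\le x<1$, expresses $p'(x)$ and $R(x)$ as integrals of $F$ over $(x,1)$ against positive weights. Recall that $F=R+2p'$.

If $F(1)\neq0$, it follows that $F$ cannot have a largest zero in $[0,1)$. So $F$, $p'$ and $R$ all have the sign of $F(1)$ on $[0,1)$. If $F(1)=0$, then $|p'(x)|\le C_h\max_{[x,1]}|F|$ for a constant $C_h$, and $F'=-2pp'$. So $F\equiv0$ on $[0,1]$ by Gronwall's lemma. The same argument applies on $[-1,0]$, and the signs must match at $0$. Thus either $F\equiv0$, or $F,p',R$ are all negative on $(-1,1)$, or they are all positive.

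Suppose they are negative. Then $p$ does not vanish, so $h$ is strictly monotone. Integrating \eqref{two} over $[-1,1]$ gives
\[
\int_{-1}^1x\,\big(e^{h(x)}-e^{h(0)}\big)\,F\,q^{n/2}\,dx=0 .
\]
This is impossible, since the integrand has a fixed sign and is not identically zero.

Suppose they are positive. Choose $g=g(x)$ with $g'=F$, so that $L_\rho g=qF'-nxF+qpF$. By \eqref{ode},
\[
q(F''+pF')-(n+2)xF'=2xpF-2q\,(p')^2,
\]
and hence $(L_\rho g)'=-nF+q\,p'R$. It follows that
\[
\int(L_\rho g)^2\rho=-\int qF\,(L_\rho g)'\rho=n\int|\nabla g|^2\rho-\int q^2F\,p'R\,\rho<n\int|\nabla g|^2\rho ,
\]
which contradicts \eqref{gap}. Therefore $p\equiv\pm\kappa$ and $\rho=M_{\pm e_1}$. \qed

\subsection{The equation in a moving frame}
Let $\rho$ be an ordered solution and $t_0\ge1$. By \eqref{Jlow}, $r\ge c$ on $[t_0,\infty)$. Choose a rotation $Q(t_0)$ with $Q(t_0)e_1=\Omega(t_0)$, and solve $\dot Q=(\dot\Omega\otimes\Omega-\Omega\otimes\dot\Omega)Q$. Then $Q(t)\in SO(d)$ and $Q(t)e_1=\Omega(t)$. With $b:=Q^T\dot\Omega\in e_1^\perp$, we have
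\begin{equation}\label{Q}
\dot Q=Q\,(b\otimes e_1-e_1\otimes b).
\end{equation}
Define $g$ by $\rho(t,Q(t)\omega)=(1+g(t,\omega))M(\omega)$, and put $\omega'=\omega-xe_1$. The density $(1+g)M$ has mass one and flux $re_1$, so
\begin{equation}\label{constraint}
\int g\,M\,d\omega=0,\qquad\int g\,\omega'M\,d\omega=0 .
\end{equation}
Let $L=\Delta+\kappa\nabla x\cdot\nabla$, and let $X_b=xb-(b\cdot\omega)e_1$. This vector field is divergence free, and $X_b\cdot\nabla M=-\kappa(b\cdot\omega)M$. From \eqref{main} and \eqref{polar} we obtain
\begin{equation}\label{geq}
\partial_tg=Lg+X_b\cdot\nabla g-\kappa(b\cdot\omega)(1+g),\qquad b=-\frac\kappa r\int x\,\omega'g\,M\,d\omega .
\end{equation}
We write $\|\cdot\|$ for the norm of $L^2(M\,d\omega)$. The next result is proved in the Appendix.

\begin{proposition}\label{prop-P}
If $g$ is smooth and satisfies \eqref{constraint}, then $\|\nabla g\|^2\ge\Lambda\|g\|^2$.
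\end{proposition}

\begin{lemma}\label{lem-frame}
For two ordered solutions $\rho,\bar\rho$ and $t\ge t_0$, we have
\begin{gather}
|b|=|\dot\Omega|\le C\|\rho-M_\Omega\|_{L^1},\qquad|b-\bar b|\le C\|g-\bar g\|,\label{b}\\
\frac d{dt}\|g-\bar g\|^2\le\big(-2\Lambda+\kappa|b|+C\|\bar g\|_{C^1}\big)\|g-\bar g\|^2 .\label{energy}
\end{gather}
\end{lemma}
\begin{proof}
The bounds \eqref{b} follow from the formula for $b$, since $r,\bar r\ge c$ and $|r-\bar r|\le\|g-\bar g\|$. The difference $w=g-\bar g$ satisfies \eqref{constraint} and
\[
\partial_tw=Lw+X_b\cdot\nabla w-\kappa(b\cdot\omega)w+X_{b-\bar b}\cdot\nabla\bar g-\kappa\big((b-\bar b)\cdot\omega\big)(1+\bar g).
\]
Multiply by $wM$ and integrate. The first term gives $-\|\nabla w\|^2\le-\Lambda\|w\|^2$. The next two give $-\frac\kappa2\int(b\cdot\omega)w^2M$. We have $\int\big((b-\bar b)\cdot\omega\big)wM=0$ by \eqref{constraint}. What remains is bounded by $C|b-\bar b|\,\|\bar g\|_{C^1}\|w\|$.
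\end{proof}

\subsection{Proof of Theorem \ref{thm-conv}}
For $t>0$ the solution is smooth and positive, and $\dot\Omega\cdot J=0$. By Theorem \ref{thm-lsi},
\[
\frac d{dt}\mathcal E(\rho)=-I(\rho\,|\,M_\Omega)\le-2n\,\mathcal E(\rho).
\]
By \eqref{ent0}, $\limsup_{s\downarrow0}\mathcal E(\rho(s))\le\mathcal E(\rho(0))$. This proves \eqref{entdecay}.

By Lemma \ref{lem-lin}, $\mathcal E(\rho(1))\le C$ and $\|g(1)\|\le C$ for every ordered solution. Pinsker's inequality and \eqref{b} then give $|b(t)|\le Ce^{-nt}$ for $t\ge1$. We apply \eqref{energy} with the stationary solution $\bar\rho=M$, for which $\bar g=0$, and obtain
\[
\|g(t)\|\le\|g(1)\|\exp\Big(-\Lambda(t-1)+\frac\kappa2\int_1^\infty|b|\,ds\Big)\le Ce^{-\Lambda t}.
\]
Using \eqref{b} again, $|\dot\Omega|\le Ce^{-\Lambda t}$. Hence $\Omega(t)$ has a limit $\Omega_\infty$, and
\[
|\Omega(t)-\Omega_\infty|+\|\rho(t)-M_{\Omega_\infty}\|_{L^2}\le Ce^{-\Lambda t}.
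\]
Now $M_{\Omega_\infty}$ is a stationary solution of \eqref{lin} with $\bar v=\Omega_\infty$. The Benamou-Brenier formula \cite{BB}, applied to the linear interpolation, gives
\begin{equation}\label{WL2}
W_2(\rho,\bar\rho)\le C\|\rho-\bar\rho\|_{L^2}\qquad\text{whenever }\bar\rho\ge\tfrac12\min M .
\end{equation}
(Along $(1-s)\bar\rho+s\rho\ge(1-s)\bar\rho$, the speed is at most $C(1-s)^{-1/2}\|\rho-\bar\rho\|_{L^2}$, which is integrable.) Thus \eqref{smooth} yields \eqref{sharp} for $t\ge2$. For $1\le t\le2$, \eqref{sharp} follows from the uniform bounds of Lemma \ref{lem-lin}.

For optimality, let $\phi$ be an eigenfunction in \eqref{SL}. For small $\eps>0$,
\[
\rho(t)=\big(1+\eps e^{-\Lambda t}\phi(x)\big)M
\]
is a probability density whose flux is a positive multiple of $e_1$. Since $L\phi=-\Lambda\phi$, it solves \eqref{main}. Its $L^1$ distance to $M$ is a constant times $e^{-\Lambda t}$, and its free energy is of order $e^{-2\Lambda t}$. Finally, $\Lambda\to d-1$ as $\kappa\to0$ by \eqref{Lbounds}. \qed

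\section{Stability and non-uniqueness}
\subsection{Proof of Theorem \ref{thm-stable}}
Let $W(t)=W_2(\rho(t),\bar\rho(t))$. If $J_{\bar\rho_0}=0$, then $W(0)\ge m$, and the estimate follows from $W(t)\le\pi$. We may therefore assume that both solutions are ordered.

By \eqref{sharp}, there is $t_0\ge2$, depending only on $d$ and $\kappa$, such that $\bar\rho(t)\ge\frac12\min M$ for $t\ge t_0$. By \eqref{Jlow},
\[
\int_0^{t_0}\frac{ds}{r(s)}\le C\int_0^{t_0}\frac{ds}{m+\min\{s,1\}^2}\le\frac C{\sqrt m}.
\]
Hence \eqref{gronwall} gives $W_*:=\sup_{[0,t_0]}W\le e^{C/\sqrt m}\,W(0)$. It remains to prove that $W(t)\le CW_*$ for $t\ge t_0$.

On $[1,t_0]$ we have $|\Omega-\bar\Omega|\le CW_*$ by \eqref{Omdiff}. So $\|\rho(t_0)-\bar\rho(t_0)\|_{C^0}\le CW_*$ by \eqref{smooth}. Choose the moving frames so that $|Q(t_0)-\bar Q(t_0)|\le CW_*$. Since $\bar\rho(t_0)$ is bounded in $C^1$, we get $\|g(t_0)-\bar g(t_0)\|\le CW_*$.

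By \eqref{sharp} and \eqref{b}, $|b|+\|\bar g\|_{C^1}\le Ce^{-\Lambda t}$. Lemma \ref{lem-frame} then gives
\[
|b(t)-\bar b(t)|+\|g(t)-\bar g(t)\|\le Ce^{-\Lambda t}\,W_* .
\]
The matrix $b\otimes e_1-e_1\otimes b$ in \eqref{Q} is skew-symmetric, so
\[
|Q(t)-\bar Q(t)|\le|Q(t_0)-\bar Q(t_0)|+C\int_{t_0}^\infty|b-\bar b|\,ds\le CW_* .
\]
Returning to the fixed frame, $\|\rho(t)-\bar\rho(t)\|_{L^2}\le CW_*$. We conclude by \eqref{WL2}.

To prove optimality, take $e=e_1$, $e'=\cos\eps\,e_1+\sin\eps\,e_2$ and
\[
\rho_0=\frac{1+m}2\,\delta_e+\frac{1-m}2\,\delta_{-e},\qquad\bar\rho_0=\frac{1+m}2\,\delta_{e'}+\frac{1-m}2\,\delta_{-e}.
\]
Then $0<W(0)\le\eps$. By uniqueness, $\rho(t)$ is invariant under the isometries fixing $e$. Hence $\Omega\equiv e$ and $\bbp_{e^\perp}Ae=0$. Moreover $A(t)=\bbp_{e^\perp}+O(t)$. For small $m$, \eqref{polar} thus gives $\frac34m\le r\le Cm$ on $[0,\sqrt m]$.

Fix such an $m$ and let $\eps$ be sufficiently small. By \eqref{gronwall}, on $[0,\sqrt m]$ we have $\bar J\cdot e\ge m/2$, $\bar r\le Cm$, and $\bar\Omega=(e+z)/|e+z|$ with $|z|\le1$. Also $|z(0)|\ge\eps/(3m)$. By \eqref{linW}, $|\bar A-A|\le C(\eps+\int_0^t|z|)$. The first form of \eqref{chart}, applied to $\bar\rho$, therefore gives
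\[
\dot z=\frac\kappa{\bar r}\Big[z+O\Big(t|z|+\eps+\int_0^t|z|\,ds\Big)\Big].
\]
As long as $|z|$ is nondecreasing, the error term is at most $C\sqrt m\,|z|\le|z|/2$. By continuity, $\frac d{dt}|z|\ge c|z|/m$ on all of $[0,\sqrt m]$. At $t=\sqrt m$ we obtain
\[
W(t)\ge|\bbp_{e^\perp}\bar J|\ge\frac m2|z|\ge\frac\eps6\,e^{c/\sqrt m}.
\]
For small $m$, the factor $\frac16$ is absorbed by decreasing $c$. \qed

\subsection{Proof of (4) in Theorem \ref{thm-exist}}
For $\eps\in(0,1)$ and $e\in\bbs^n$, let $\rho^{\eps,e}$ be the solution starting from $(1-\eps)\mu+\eps\delta_e$, whose flux is $\eps e$. By \eqref{gronwall} and \eqref{sharp}, the map $(t,e)\mapsto\Omega^{\eps,e}(t)$ is continuous on $[0,\infty]\times\bbs^n$. At $t=0$ it is the identity. So $e\mapsto\Omega^{\eps,e}_\infty$ has degree one and is surjective. Choose $e_\eps$ with $\Omega_\infty^{\eps,e_\eps}=\Omega_*$, and write $\rho^\eps=\rho^{\eps,e_\eps}$.

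For smooth $\varphi$, the functions $t\mapsto\int\varphi\,d\rho^\eps(t)$ are uniformly Lipschitz. Along a sequence $\eps\to0$, $\rho^\eps(t)$ therefore converges weakly for every $t$ to a weakly continuous curve $\rho(t)$ with $\rho(0)=\mu$. By \eqref{Jlow}, $|J_{\rho(t)}|\ge c\min\{t,1\}^2$. Hence $\Omega_{\rho^\eps(t)}\to\Omega_{\rho(t)}$ for every $t>0$, and by dominated convergence $\rho$ is an ordered solution. The constants in \eqref{sharp} do not depend on $\eps$. Passing to the limit, $\|\rho(t)-M_{\Omega_*}\|_{L^\infty}\le Ce^{-\Lambda t}$ for $t\ge1$. \qed

\appendix
\section{}
We prove \eqref{Lbounds} and Proposition \ref{prop-P}. We separate variables, as is done in \cite{DFL1} for the unconstrained Poincar\'e constant, and then compare eigenvalues in different dimensions.

For an integer $N\ge1$, let
\[
\mathcal L_N=-(1-x^2)(\partial_x^2+\kappa\partial_x)+Nx\,\partial_x .
\]
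This is the operator $-L$ of the sphere $\bbs^N$, acting on functions of $x$. It is self-adjoint with respect to the probability measure $\nu_N$ proportional to $(1-x^2)^{N/2-1}e^{\kappa x}dx$, and its eigenfunctions are smooth on $[-1,1]$. Let $\lambda_N$ be its first positive eigenvalue, so that $\Lambda=\lambda_n$. Let $E_N(\beta)$ be the lowest eigenvalue of $\mathcal L_N+\beta x$. The identity
\[
(\mathcal L_N\phi)'=(\mathcal L_{N+2}+N+2\kappa x)\phi'
\]
shows that differentiation maps the nonconstant eigenfunctions of $\mathcal L_N$ onto the eigenfunctions of the operator on the right. Hence
\begin{equation}\label{inter}
\lambda_N=N+E_{N+2}(2\kappa).
\end{equation}

\subsection*{Proof of \eqref{Lbounds}}
Let $\alpha=2\kappa/(N+2)<\kappa$. Then
\[
(\mathcal L_{N+2}+2\kappa x)e^{-\alpha x}=\alpha(\kappa-\alpha)(1-x^2)e^{-\alpha x}.
\]
Integrating against the positive ground state gives $E_{N+2}(2\kappa)>0$, that is,
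\begin{equation}\label{low1}
\lambda_N>N .
\end{equation}
Next, put $s=\int x\,d\nu_{n+2}\in(0,1)$. The constant test function in \eqref{inter}, and the identity $\int\mathcal L_{n+2}x\,d\nu_{n+2}=0$, give
\begin{equation}\label{up}
\lambda_n\le n+2\kappa s,\qquad(n+2)s=\kappa\int(1-x^2)\,d\nu_{n+2}\le\kappa(1-s^2).
\end{equation}
In particular $s\le\kappa/(n+2)$, and \eqref{Lbounds} follows. \qed

\begin{lemma}\label{lem-dim}
If $n\ge2$, then $\lambda_n\le n+\lambda_{n+2}$.
\end{lemma}
\begin{proof}
Let $N=n+4\ge6$ and $\psi=(1+x)^{-2}$. On $(-1,1)$,
\[
\frac{(\mathcal L_N+2\kappa x)\psi}\psi=2\kappa-N+(N-6)\frac{1-x}{1+x}\ge2\kappa-N .
\]
A positive supersolution bounds the quadratic form from below on $C_c^\infty(-1,1)$. This space is a form core, since the poles of $\bbs^N$ have zero capacity. Thus $E_N(2\kappa)\ge2\kappa-N$. By \eqref{inter} and \eqref{low1},
\[
\lambda_{n+2}\ge\max\{2\kappa-2,\ n+2\}.
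\]
By \eqref{up}, it suffices to show that $2\kappa s$ does not exceed this maximum. If $\kappa(1-s)\ge1$, then $2\kappa s\le2\kappa-2$. Otherwise \eqref{up} gives $(n+2)s<2$. Then $s<\frac12$ and $\kappa<2$, so $2\kappa s<2$.
\end{proof}

\subsection*{Proof of Proposition \ref{prop-P}}
Expand $g$ in terms of the form $\phi(x)Y(\omega')$, where $Y$ is a homogeneous harmonic polynomial of degree $\ell$ on $e_1^\perp$. This expansion is orthogonal for both $\|g\|^2$ and $\|\nabla g\|^2$, so we may treat one term at a time. The quantity $\|\phi Y\|^2$ is a constant multiple of $\int\phi^2d\nu_{n+2\ell}$. Since $\Delta Y=-\ell(\ell+n-1)Y$ and $\nabla Y\cdot\nabla x=-\ell xY$,
\[
-L(\phi Y)=Y\,\big(\mathcal L_{n+2\ell}+\ell(\ell+n-1)+\ell\kappa x\big)\phi .
\]
The constraints \eqref{constraint} say that $\int\phi\,d\nu_{n+2\ell}=0$ when $\ell=0$ or $\ell=1$. For $\ell=0$, the desired inequality is the definition of $\Lambda=\lambda_n$.

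Let $n\ge2$. For $\ell=2$, the lowest eigenvalue is
\[
2(n+1)+E_{n+4}(2\kappa)=n+\lambda_{n+2}\ge\lambda_n ,
\]
by \eqref{inter} and Lemma \ref{lem-dim}. Larger $\ell$ give larger eigenvalues, because in polar coordinates $\ell$ enters the Dirichlet form only through the potential $\ell(\ell+n-2)/(1-x^2)$. For $\ell=1$ we write
\[
\mathcal L_{n+2}+n+\kappa x=\tfrac12\big(\mathcal L_{n+2}+n\big)+\tfrac12\big(\mathcal L_{n+2}+n+2\kappa x\big).
\]
On functions with $\int\phi\,d\nu_{n+2}=0$, the first bracket is at least $\lambda_{n+2}+n\ge\lambda_n$. The second is at least $\lambda_n$ by \eqref{inter}.

If $n=1$, only $\ell=0$ and $\ell=1$ occur. The substitution $\phi(x)\mapsto e^{-\kappa x}\phi(-x)$ conjugates $\mathcal L_N+\beta x$ to $\mathcal L_N+(N\kappa-\beta)x$. Hence $E_3(\kappa)=E_3(2\kappa)$, and the lowest eigenvalue for $\ell=1$ is $1+E_3(\kappa)=\lambda_1$. \qed

\end{document}
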